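\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=2.4cm,outer=2.4cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ttt}{\mathbf{t}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PV}{P}
\DeclareMathOperator{\pvol}{pvol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
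\newtheorem{question}[theorem]{Question}

\title{When are mixed pseudovolumes positive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazarnovskii's mixed pseudovolume is a complex counterpart of the mixed volume.
For $n$ polytopes in $\CC^n$, it is known to be positive exactly when any $k$ of them span a complex space of dimension at least $k$.
We study this criterion for arbitrary convex bodies.
We prove it without restriction for $n\le 3$, and for every $n$ when the $i$-th body has complex dimension at least $n-i$ for all $i\le n-3$.
In every dimension, we show that the Newton polytope of a nonzero pseudovolume polynomial is the base polytope of the polymatroid of complex spans.
We also classify the convex functions $f$ on $\CC^n$ with $(dd^cf)^k=0$.
The general criterion is not settled here; the first remaining case is that of four bodies of complex dimension two in $\CC^4$.
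\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mixed volumes count the solutions of generic systems of Laurent polynomials.
For systems of exponential sums with complex frequencies, the solutions are infinite in number, and Kazarnovskii \cite{K81,K84} found that their asymptotic density is governed by another invariant of the Newton polytopes, the \emph{mixed pseudovolume}.
This invariant makes sense for all convex bodies, and it has become a basic example in the theory of unitarily invariant valuations (see, e.g., \cite{Alesker,BF,Silipo}).

To define it, let $K\subset\CC^n$ be a convex body, with support function $h_K(z):=\max_{v\in K}\re\langle z,v\rangle$.
This function is convex, hence plurisubharmonic.
Up to a positive constant depending only on $n$, which we suppress, the mixed pseudovolume of $K_1,\ldots,K_n\subset\CC^n$ is
$$
\PV(K_1,\ldots,K_n)\;:=\;\int_{|z|<1}dd^ch_{K_1}\wedge\cdots\wedge dd^ch_{K_n}\;\ge\;0 .
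$$
For bodies in $\RR^n\subset\CC^n$, it is proportional to the mixed volume.
In that case, a classical theorem going back to Minkowski decides positivity from the dimensions of the partial sums of the bodies (see \cite[Theorem~5.1.8]{Schneider}).

In the complex setting, the relevant notion is the \emph{complex dimension}
$$
\dim_\CC(K)\;:=\;\dim_\CC\big(\Span_\CC(K-K)\big),
$$
and the expected criterion reads
\begin{equation}\label{eq_crit}
\PV(K_1,\ldots,K_n)>0\quad\text{ if and only if }\quad \dim_\CC\Big(\sum_{i\in I}K_i\Big)\;\ge\;|I|\ \text{ for every } I\subseteq[n].
\end{equation}
For polytopes, this was established with the help of exponential tropical varieties.

\begin{theorem}[Kazarnovskii \cite{K14}]\label{thm_kaz}
The equivalence \eqref{eq_crit} holds when $K_1,\ldots,K_n\subset\CC^n$ are polytopes.
\end{theorem}

To our knowledge, the corresponding problem for convex bodies has remained open.

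\begin{question}\label{ques_main}
Does \eqref{eq_crit} hold for arbitrary convex bodies $K_1,\ldots,K_n\subset\CC^n$?
\end{question}

Two obstacles stand in the way.
Strict positivity need not survive a limit, so approximation by polytopes does not suffice.
Moreover, the usual proof of Minkowski's criterion replaces each body by a segment inside it, and this step is unavailable because mixed pseudovolumes are not monotone under inclusion (see \cite{Silipo} and Example~\ref{ex_monotone}).

Our first result answers Question~\ref{ques_main} completely for $n\le3$, and under additional hypotheses for every $n$.
No regularity of the boundaries is assumed.

\begin{headthm}[Theorem~\ref{thm_main}]\label{thmA}
Let $K_1,\ldots,K_n\subset\CC^n$ be convex bodies.
The equivalence \eqref{eq_crit} holds in each of the following cases:
\begin{enumerate}
\item[\rm (i)] $n\le 3$.
\item[\rm (ii)] $\dim_\CC(K_i)\ge n-i$ for every $1\le i\le n-3$.
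\item[\rm (iii)] With at most three exceptions, each $K_i$ is a zonoid or has $\dim_\CC(K_i)\in\{1,n-1,n\}$.
\end{enumerate}
\end{headthm}

In $\CC^4$, part (iii) leaves only the case where all four bodies have complex dimension two.
We do not resolve that case, so Question~\ref{ques_main} stays open in general for $n\ge4$.

\medskip

Our second result has no restriction on the dimension or on the bodies.
Given $\underline K=K_1,\ldots,K_p$ in $\CC^n$ and $\bn=(n_1,\ldots,n_p)\in\NN^p$ with $|\bn|=n$, let $\PV^\bn(\underline K)$ be the mixed pseudovolume in which $K_i$ is repeated $n_i$ times.
These numbers determine the \emph{pseudovolume polynomial}
$$
\pvol_{\underline K}(\ttt)\;:=\;\sum_{|\bn|=n}\frac{n!}{n_1!\cdots n_p!}\,\PV^\bn(\underline K)\,t_1^{n_1}\cdots t_p^{n_p}.
$$
The function $r_{\underline K}(I):=\dim_\CC\big(\sum_{i\in I}K_i\big)$ is a polymatroid rank function on $[p]$.
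Question~\ref{ques_main} asks whether, when $r_{\underline K}([p])=n$, every lattice point of its base polytope $B(r_{\underline K})$ occurs as an exponent.
We show that every vertex does.

\begin{headthm}[Theorem~\ref{thm_newton}]\label{thmB}
Let $\underline K=K_1,\ldots,K_p$ be convex bodies in $\CC^n$.
Then $\pvol_{\underline K}\ne0$ if and only if $r_{\underline K}([p])=n$, and in that case the Newton polytope of $\pvol_{\underline K}$ equals $B(r_{\underline K})$.
In particular, $\PV(K,\ldots,K)>0$ if and only if $K$ lies in no complex affine hyperplane.
\end{headthm}

Behind Theorem~\ref{thmB} lies a rigidity statement for convex functions.
It can be seen as a complex relative of the cylinder theorem of Hartman and Nirenberg \cite{HN}.

\begin{headthm}[Theorem~\ref{thm_cylinder}]\label{thmC}
Let $f:\CC^n\to\RR$ be convex and let $1\le k\le n$.
Then $(dd^cf)^k=0$ if and only if, up to a real affine function, $f$ factors through a complex linear map $\CC^n\to\CC^{k-1}$.
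\end{headthm}

Let us describe what replaces monotonicity.
A convex function $f$ descends, up to an affine term, to a smallest complex quotient of $\CC^n$.
There, a barrier of Paley--Wiener type makes it strictly plurisubharmonic near any given point, while changing it only on a compact set.
If the quotient is all of $\CC^n$, integration by parts shows that $dd^cf$ annihilates no nonzero closed positive current of positive bidimension.
If the quotient has one-dimensional fibers, we integrate the compactly supported change against slices of the remaining factors.
Vanishing of the mixed measure makes the result a bounded subharmonic function on $\CC$, and Liouville's theorem applies.
The ingredients are standard in pluripotential theory \cite{BT,Demailly}; for a related use of fiber integrals of currents, see Dinh and Sibony \cite{DS}.
We do not use Theorem~\ref{thm_kaz}, and our results do not contain it.

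\medskip

\noindent
\textbf{Convention.}
A convex body is a nonempty compact convex set, possibly with empty interior.
Convex functions are finite everywhere.
Vector spaces, linear forms and dimensions are complex unless we say otherwise, and $\langle z,v\rangle=\sum_j z_j\overline{v_j}$.
We write $[n]=\{1,\ldots,n\}$ and abbreviate plurisubharmonic to \emph{psh}.

\medskip

\noindent
\textbf{Outline.}
Section~\ref{sect_prelim} collects the facts we need on Monge--Amp\`ere measures and attaches a space of linear forms to each convex function.
Section~\ref{sect_liouville} constructs the barrier and proves two Liouville-type statements.
Section~\ref{sect_crit} deduces Theorem~\ref{thmA}.
Section~\ref{sect_newton} contains the proofs of Theorem~\ref{thmC} and Theorem~\ref{thmB}.

\section{Mixed pseudovolumes}\label{sect_prelim}

Our inductions restrict support functions to affine subspaces, where they are no longer homogeneous.
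For this reason, we work from the start with convex functions on an $n$-dimensional vector space $E$.

For a continuous psh function $u$ and a closed positive current $T$, the product $dd^cu\wedge T:=dd^c(uT)$ is again closed and positive.
For continuous psh functions $f_1,\ldots,f_n$ on $E$, we thus obtain a positive Radon measure
$$
\MA(f_1,\ldots,f_n)\;:=\;dd^cf_1\wedge\cdots\wedge dd^cf_n .
$$
When $n=0$, this is understood as the unit mass.
We use the following standard properties.

\begin{theorem}[{Bedford--Taylor, Chern--Levine--Nirenberg; see \cite{BT}, \cite[Chapter~III, \S3]{Demailly}}]\label{thm_BT}
For continuous psh functions on $E$, the following statements hold:
\begin{enumerate}
\item[\rm (i)] The current $dd^cf_1\wedge\cdots\wedge dd^cf_k$ is symmetric and additive in $f_1,\ldots,f_k$, and it is weakly continuous under locally uniform convergence.
\item[\rm (ii)] If $A$ is a compact subset of a bounded open set $U$, then there is a constant $C_{A,U}$ such that
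$$
\int_A\MA(f_1,\ldots,f_n)\;\le\;C_{A,U}\prod_{i=1}^n\sup_U|f_i| .
$$
\end{enumerate}
\end{theorem}

Adding a real affine function to some $f_i$ does not change these currents.
We also need a Fubini formula.

\begin{lemma}\label{lem_fubini}
Let $\pi:E\to\CC^k$ be a linear surjection with fibers $E_a:=\pi^{-1}(a)$.
Let $u_1,\ldots,u_k$ be continuous psh functions on $\CC^k$, and let $f_{k+1},\ldots,f_n$ be continuous psh functions on $E$.
Set
$$
\mu:=\MA(u_1\circ\pi,\ldots,u_k\circ\pi,f_{k+1},\ldots,f_n),\qquad \nu:=\MA(u_1,\ldots,u_k),
$$
and $\mu_a:=\MA(f_{k+1}|_{E_a},\ldots,f_n|_{E_a})$.
Then, for every compactly supported continuous function $\varphi$ on $E$, the function $\Phi(a):=\int_{E_a}\varphi\,d\mu_a$ is continuous and
$$
\int_E\varphi\,d\mu\;=\;\int_{\CC^k}\Phi\,d\nu .
$$
In particular, $\mu=0$ if and only if $\mu_a=0$ for every $a\in\Supp(\nu)$.
\end{lemma}
\begin{proof}
Write $E=\CC^k\times\CC^{n-k}$.
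The continuity of $\Phi$ follows from Theorem~\ref{thm_BT}(i).
For smooth functions, the first $k$ factors have top degree in the variables of $\CC^k$, and the formula is the ordinary Fubini theorem.

In general, regularize all the functions by convolution, and let $\mu^{(j)}$, $\nu^{(j)}$ and $\Phi^{(j)}$ be the resulting objects.
By Theorem~\ref{thm_BT}(i), we have $\mu^{(j)}\to\mu$ and $\nu^{(j)}\to\nu$ weakly, and $\Phi^{(j)}(a_j)\to\Phi(a)$ whenever $a_j\to a$.
All the functions $\Phi^{(j)}$ vanish outside $\pi(\Supp(\varphi))$, so $\Phi^{(j)}\to\Phi$ uniformly.
The formula follows in the limit.
The last assertion is obtained by taking $\varphi\ge0$ and using the continuity of $\Phi$.
\end{proof}

The next definition extends the complex span from convex bodies to convex functions.

\begin{definition}
Let $f:E\to\RR$ be convex.
Let $D(f)\subseteq E^*$ be the set of linear forms $\xi$ for which $f-\re\xi$ attains a minimum.
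We set
$$
V(f)\;:=\;\Span_\CC\big\{\xi-\xi'\mid \xi,\xi'\in D(f)\big\}\;\subseteq\;E^*,
$$
and we let $V(f)^\perp\subseteq E$ be its annihilator.
For a convex function on an affine subspace $a+F$, the same definition gives a subspace of $F^*$.
\end{definition}

\begin{remark}\label{rem_bodies}
The support function $h_K$ is Lipschitz, and $D(h_K)=\{\langle\,\cdot\,,v\rangle\mid v\in K\}$.
Hence
$$
\dim\Big(\sum_{i\in I}V(h_{K_i})\Big)\;=\;\dim_\CC\Big(\sum_{i\in I}K_i\Big).
$$
By homogeneity, the measure $\MA(h_{K_1},\ldots,h_{K_n})$ gives mass $R^n\PV(K_1,\ldots,K_n)$ to the ball $\{|z|<R\}$.
So $\PV(K_1,\ldots,K_n)>0$ if and only if this measure is nonzero.
\end{remark}

\begin{lemma}\label{lem_span}
Let $f:E\to\RR$ be convex and let $d:=\dim V(f)$.
\begin{enumerate}
\item[\rm (i)] For any $a,v\in E$, the function $f$ is real affine on $a+\CC v$ if and only if $v\in V(f)^\perp$.
\item[\rm (ii)] For every affine subspace $a+F\subseteq E$, the space $V(f|_{a+F})$ is the image of $V(f)$ in $F^*$.
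\item[\rm (iii)] Assume $d\ge1$. There are a linear form $\eta$, a linear surjection $\pi:E\to\CC^d$ with kernel $V(f)^\perp$, a convex function $u$ on $\CC^d$, and constants $c>0$ and $C$, such that
$$
f\;=\;\re\eta+u\circ\pi\qquad\text{and}\qquad u(z)\;\ge\;c\sum_{j=1}^d|\re z_j|-C\quad\text{for all }z\in\CC^d .
$$
Moreover, $\dim V(u)=d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A finite convex function has a supporting affine function at every point.
Thus $f=\sup_{\xi\in D(f)}(\re\xi+b_\xi)$ for suitable constants $b_\xi$.
If $v\in V(f)^\perp$, then all the forms in $D(f)$ agree on $\CC v$, and so
\begin{equation}\label{eq_affine}
f(z+tv)\;=\;f(z)+\re\xi(tv)\qquad\text{for all } z\in E,\ t\in\CC,\ \xi\in D(f).
\end{equation}
Conversely, suppose that $f$ is affine on $a+\CC v$.
For each $\xi\in D(f)$, the function $f-\re\xi$ is affine and bounded below on this set, hence constant.
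Therefore $\re\xi(tv)=f(a+tv)-f(a)$ for all $t\in\CC$, and $\xi(v)$ does not depend on $\xi$.

\smallskip

(ii) Part (i) gives $V(f|_{a+F})^\perp=V(f)^\perp\cap F$. Now take annihilators in $F^*$.

\smallskip

(iii) Choose $\xi_0,\ldots,\xi_d\in D(f)$ such that the forms $\ell_j:=\xi_j-\xi_0$, for $1\le j\le d$, are a basis of $V(f)$.
Let $\pi:=(\ell_1,\ldots,\ell_d)$ and $\eta:=(\xi_0+\cdots+\xi_d)/(d+1)$.
By \eqref{eq_affine}, the function $f-\re\eta$ is constant on the fibers of $\pi$, so it equals $u\circ\pi$ with $u$ convex.
Part (i) shows that $V(u)^\perp=0$.

For real numbers $x_0,\ldots,x_d$ with mean $\bar x$, we have
$$
\max_j x_j-\bar x\;\ge\;\frac{\max_j x_j-\min_j x_j}{d+1}\;\ge\;\frac1{d(d+1)}\sum_{j=1}^d|x_j-x_0| .
$$
Since $f\ge\max_j\re\xi_j-C$ for some $C$, the lower bound holds with $c=1/(d(d+1))$.
\end{proof}

\begin{definition}
Convex functions $f_1,\ldots,f_k$ on $E$ satisfy the \emph{Rado condition} if
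$$
\dim\Big(\sum_{i\in I}V(f_i)\Big)\;\ge\;|I|\qquad\text{for every }I\subseteq[k].
$$
By Rado's theorem \cite{Rado}, this is equivalent to the existence of linearly independent forms $\ell_1,\ldots,\ell_k$ with $\ell_i\in V(f_i)$.
\end{definition}

One implication in \eqref{eq_crit} is formal.

\begin{proposition}\label{prop_necessary}
Let $f_1,\ldots,f_k$ be convex functions on $E$.
If $dd^cf_1\wedge\cdots\wedge dd^cf_k\ne0$, then they satisfy the Rado condition.
\end{proposition}
\begin{proof}
Suppose that $W:=\sum_{i\in I}V(f_i)$ has dimension less than $|I|$.
By \eqref{eq_affine}, after subtracting affine functions, the $f_i$ with $i\in I$ factor through $E/W^\perp$.
So do their regularizations.
The product of the corresponding $|I|$ smooth $(1,1)$-forms is pulled back from a space of dimension less than $|I|$, and hence it is zero.
We conclude by Theorem~\ref{thm_BT}(i).
\end{proof}

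We end this section with a small example of the known failure of monotonicity.

\begin{example}\label{ex_monotone}
Let $v,w$ be a basis of $\CC^2$.
The segment $[0,v]$ has support function $\max(0,\re\langle z,v\rangle)$.
Changing coordinates to $(\langle z,v\rangle,\langle z,w\rangle)$ and applying the coarea formula, we obtain
$$
\PV([0,v],[0,w])\;=\;\gamma\,\frac{|\det(v,w)|^2}{A(v,w)},
$$
where $\gamma>0$ is a constant and $A(v,w)$ is the area of the real parallelogram spanned by $v$ and $w$.
Take $v=(1,0)$ and $Q:=[0,(i,1)]+[0,(-i,1)]$.
The segment $S:=[0,(0,2)]$ is a diagonal of $Q$, but
$$
\PV([0,v],S)\;=\;2\gamma\;>\;\sqrt2\,\gamma\;=\;\PV([0,v],Q).
$$
\end{example}

\section{Barriers and Liouville-type theorems}\label{sect_liouville}

In this section, we determine what the equation $dd^cf\wedge T=0$ says about $T$ when $V(f)$ has codimension at most one.
The function $u$ of Lemma~\ref{lem_span}(iii) may be bounded on $i\RR^d$, so a constant is not a barrier for it.
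We use instead an entire function of exponential type that decays in the imaginary directions.

\begin{lemma}\label{lem_barrier}
Let $u$ be a convex function on $\CC^d$ with $u(z)\ge c\sum_j|\re z_j|-C$, where $c>0$, and let $a\in\CC^d$.
Then there is a continuous psh function $\widetilde u$ on $\CC^d$ such that:
\begin{enumerate}
\item[\rm (i)] $\widetilde u-u$ is nonnegative and has compact support;
\item[\rm (ii)] $\widetilde u$ is smooth and strictly psh on a neighborhood of $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the entire function $s(\zeta):=\sinh(c\zeta/2)/(c\zeta/2)$.
It satisfies $s(0)=1$ and
$$
|s(\zeta)|\;\le\;C_1\,\frac{e^{c|\re\zeta|/2}}{1+|\zeta|}\qquad\text{for all }\zeta\in\CC
$$
with some constant $C_1$.
Define
$$
b(z)\;:=\;u(a)+1+2\sum_{j=1}^d\log|s(z_j-a_j)|+\frac12\log\big(1+|z-a|^2\big).
$$
This function is psh, and it is continuous as a map to $[-\infty,\infty)$.
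Since $\prod_j(1+|z_j-a_j|)\ge1+|z-a|$, we get
$$
b(z)\;\le\;C_2+c\sum_{j=1}^d|\re z_j|-\log(1+|z-a|)\;\le\;u(z)+C+C_2-\log(1+|z-a|)
$$
for some constant $C_2$.
Hence $b<u$ outside a compact set, and $\widetilde u:=\max(u,b)$ is a continuous psh function satisfying (i).

As $b(a)=u(a)+1$, we have $\widetilde u=b$ near $a$.
There the terms $\log|s(z_j-a_j)|$ are pluriharmonic and the last term is smooth and strictly psh.
This proves (ii).
\end{proof}

When $V(f)=E^*$, no information on the current is required.

\begin{proposition}\label{prop_full}
Let $f:E\to\RR$ be convex with $V(f)=E^*$, and let $T$ be a closed positive current of bidimension $(k,k)$ on $E$, where $k\ge1$.
If $dd^cf\wedge T=0$, then $T=0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem_span}(iii), we may assume that $E=\CC^n$ and that $f=u$ satisfies the hypothesis of Lemma~\ref{lem_barrier}.
Let $\beta:=dd^c|z|^2$ and $S:=T\wedge\beta^{k-1}$.
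Fix $a\in\CC^n$, take $\widetilde u$ from Lemma~\ref{lem_barrier}, and put $g:=\widetilde u-u$.

Let $\chi\ge0$ be a test function equal to one near $\Supp(g)\cup\{a\}$.
Since $dd^cu\wedge S=0$, we have
$$
\int\chi\,dd^c\widetilde u\wedge S\;=\;\int\chi\,dd^c(gS)\;=\;\int g\,dd^c\chi\wedge S\;=\;0 .
$$
Near $a$, we have $dd^c\widetilde u\ge\varepsilon\beta$ for some $\varepsilon>0$.
So the trace measure $T\wedge\beta^k$ vanishes near $a$.
The point $a$ was arbitrary, and a positive current with zero trace measure is zero.
\end{proof}

The next proposition is the main step towards Theorem~\ref{thmA}.
In codimension one, the barrier changes $f$ on an unbounded tube.
We compensate by using that the current is a product, whose slices across the tube have uniformly bounded mass.

\begin{proposition}\label{prop_codim_one}
Let $n\ge2$, and let $f:E\to\RR$ be convex with $\dim V(f)=n-1$.
Let $f_2,\ldots,f_n$ be Lipschitz psh functions on $E$, and set $T:=dd^cf_2\wedge\cdots\wedge dd^cf_n$.
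If $dd^cf\wedge T=0$, then
$$
dd^c|\ell|^2\wedge T\;=\;0\qquad\text{for every }\ell\in V(f).
$$
\end{proposition}
\begin{proof}
By Lemma~\ref{lem_span}(iii), we may choose coordinates $(z,t)\in\CC^{n-1}\times\CC$ on $E$ and assume that $f(z,t)=u(z)$, where $u$ satisfies the hypothesis of Lemma~\ref{lem_barrier}.
Then $V(f)$ is spanned by $z_1,\ldots,z_{n-1}$.
Fix $a\in\CC^{n-1}$, take $\widetilde u$ from Lemma~\ref{lem_barrier}, and put $g:=\widetilde u-u$.
For $t\in\CC$, define
$$
\mu_t\;:=\;\MA\big(f_2(\,\cdot\,,t),\ldots,f_n(\,\cdot\,,t)\big)\qquad\text{and}\qquad\psi(t)\;:=\;\int_{\CC^{n-1}}g\,d\mu_t .
$$
By Theorem~\ref{thm_BT}(i), the function $\psi$ is continuous.
We proceed in three steps.

\smallskip

{\sc Step 1:} \emph{$\psi$ is bounded.}
The measure $\mu_t$ is unchanged when $f_i(\,\cdot\,,t)$ is replaced by $f_i(\,\cdot\,,t)-f_i(0,t)$.
By the Lipschitz hypothesis, the latter function is bounded on a fixed ball containing $\Supp(g)$, uniformly in $t$.
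Theorem~\ref{thm_BT}(ii) then bounds $\mu_t(\Supp(g))$ independently of $t$.

\smallskip

{\sc Step 2:} \emph{$\psi$ is subharmonic.}
Let $\chi=\chi(t)\ge0$ be a test function on $\CC$.
The form $dd^c\chi$ is a smooth multiple of $dd^c|t|^2$, so Lemma~\ref{lem_fubini}, applied to the projection $(z,t)\mapsto t$ and to $u_1=|t|^2$, gives
$$
\int_\CC\psi\,dd^c\chi\;=\;\int_Eg\,dd^c\chi\wedge T .
$$
Let $\theta=\theta(z)$ be a test function equal to one near $\Supp(g)$.
The current $gT$ is supported in $\Supp(g)\times\CC$, and $dd^c(gT)=dd^c\widetilde u\wedge T$ by hypothesis.
Testing against $\theta\chi$, we obtain
\begin{equation}\label{eq_laplacian}
\int_\CC\psi\,dd^c\chi\;=\;\int_Edd^c(\theta\chi)\wedge gT\;=\;\int_E\chi\,dd^c\widetilde u\wedge T\;\ge\;0 .
\end{equation}

\smallskip

{\sc Step 3:} \emph{Conclusion.}
A bounded subharmonic function on $\CC$ is constant.
Hence \eqref{eq_laplacian} vanishes for every $\chi$, and so $dd^c\widetilde u\wedge T=0$.
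On a neighborhood $U$ of $a$, we have $dd^c\widetilde u\ge\varepsilon\,dd^c|z|^2$ with $\varepsilon>0$.
Thus $dd^c|z|^2\wedge T$ vanishes on $U\times\CC$, and therefore everywhere, because $a$ was arbitrary.
Finally, for $\ell\in V(f)$, the form $dd^c|\ell|^2$ is bounded above by a constant multiple of $dd^c|z|^2$.
\end{proof}

\begin{remark}
When $V(f)$ has codimension $m\ge2$, the pushforward of $gT$ to $V(f)^\perp\cong\CC^m$ is a current of bidimension $(1,1)$ rather than a function.
Liouville's theorem no longer applies to it.
This is the point at which our argument falls short of Question~\ref{ques_main}.
\end{remark}

\section{Positivity criteria}\label{sect_crit}

In this section, we prove Theorem~\ref{thmA} by removing one function at a time and passing to a hyperplane.
To include zonoids, we need a class of functions that is stable under this operation.

\begin{definition}
A function $f:E\to\RR$ is \emph{zonal} if, up to a real affine function, it has the form
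$$
f(z)\;=\;\int\big|\re\ell(z)+b\big|\,d\rho(\ell,b),
$$
where $\rho$ is a finite positive measure with compact support in $E^*\times\RR$.
\end{definition}

Support functions of zonoids are zonal (see \cite[\S3.5]{Schneider}), and the restriction of a zonal function to an affine subspace is zonal.

\begin{proposition}\label{prop_step}
Let $f_1,\ldots,f_n$ be Lipschitz convex functions on $E$ that satisfy the Rado condition, and suppose that $\MA(f_1,\ldots,f_n)=0$.
Assume that one of the following holds:
\begin{enumerate}
\item[\rm (a)] $\dim V(f_1)\ge n-1$;
\item[\rm (b)] $\dim V(f_1)=1$;
\item[\rm (c)] $f_1$ is zonal.
\end{enumerate}
Then there is an affine hyperplane $H\subset E$ such that $f_2|_H,\ldots,f_n|_H$ satisfy the Rado condition and
$$
\MA(f_2|_H,\ldots,f_n|_H)\;=\;0 .
$$
In case {\rm (a)}, we can also arrange that $\dim V(f_i|_H)=\dim V(f_i)$ whenever $V(f_1)\not\subseteq V(f_i)$.
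\end{proposition}
\begin{proof}
Choose a basis $\ell_1,\ldots,\ell_n$ of $E^*$ with $\ell_i\in V(f_i)$.
Set $W:=\Span_\CC(\ell_2,\ldots,\ell_n)$ and $T:=dd^cf_2\wedge\cdots\wedge dd^cf_n$.
If $\ell\in E^*\setminus W$, then $\ell_2,\ldots,\ell_n$ restrict to a basis of $\Ker(\ell)^*$.
By Lemma~\ref{lem_span}(ii), the restrictions of $f_2,\ldots,f_n$ to every fiber of $\ell$ then satisfy the Rado condition.
It therefore suffices to find a form $\ell\notin W$ and a fiber of $\ell$ on which their mixed measure vanishes.

\smallskip

(a) A complex vector space is not a finite union of proper subspaces.
So we can choose $\ell\in V(f_1)$ outside $W$ and outside every $V(f_i)$ that does not contain $V(f_1)$.
By Proposition~\ref{prop_full} or Proposition~\ref{prop_codim_one}, we have $dd^c|\ell|^2\wedge T=0$.
Lemma~\ref{lem_fubini} shows that the mixed measure vanishes on every fiber $H$ of $\ell$.
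The kernel of $E^*\to\Ker(\ell)^*$ is $\CC\ell$, so the assertion on dimensions follows from Lemma~\ref{lem_span}(ii).

\smallskip

(b) Up to an affine function, $f_1=u\circ\ell_1$, where $u$ is convex on $\CC$ and $\dim V(u)=1$.
By Proposition~\ref{prop_full}, the measure $dd^cu$ is nonzero.
By Lemma~\ref{lem_fubini}, the fiber of $\ell_1$ over any point of its support has the required property.

\smallskip

(c) Let $\rho$ represent $f_1$.
For a test function $\varphi\ge0$ on $E$, set
$$
G_\varphi(\ell,b)\;:=\;\int_E|\re\ell+b|\,dd^c\varphi\wedge T\;=\;\int_E\varphi\,\MA\big(|\re\ell+b|,f_2,\ldots,f_n\big).
$$
This function of $(\ell,b)$ is continuous and nonnegative.
By Fubini's theorem, its integral against $\rho$ equals $\int\varphi\,\MA(f_1,\ldots,f_n)=0$.
Thus $G_\varphi$ vanishes on $\Supp(\rho)$ for every $\varphi$, and so
$$
\MA\big(|\re\ell+b|,f_2,\ldots,f_n\big)\;=\;0\qquad\text{for every }(\ell,b)\in\Supp(\rho).
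$$
The function $f_1$ is affine along the common kernel of the forms $\ell$ that occur in $\Supp(\rho)$.
By Lemma~\ref{lem_span}(i), these forms span a space containing $V(f_1)$, and hence one of them lies outside $W$.
For this form, $V(|\re\ell+b|)=\CC\ell$.
We conclude by applying case (b) with $f_1$ replaced by $|\re\ell+b|$.
\end{proof}

In view of Remark~\ref{rem_bodies}, the following theorem implies Theorem~\ref{thmA}.

\begin{theorem}\label{thm_main}
Let $f_1,\ldots,f_n$ be Lipschitz convex functions on an $n$-dimensional vector space $E$.
Assume that one of the following holds:
\begin{enumerate}
\item[\rm (i)] $n\le3$.
\item[\rm (ii)] $\dim V(f_i)\ge n-i$ for every $1\le i\le n-3$.
\item[\rm (iii)] With at most three exceptions, each $f_i$ is zonal or has $\dim V(f_i)\in\{1,n-1,n\}$.
\end{enumerate}
Then $\MA(f_1,\ldots,f_n)\ne0$ if and only if $f_1,\ldots,f_n$ satisfy the Rado condition.
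\end{theorem}
\begin{proof}
The Rado condition is necessary by Proposition~\ref{prop_necessary}.
We prove that it is sufficient by induction on $n$, the case $n=0$ being trivial.
Suppose that it holds and that $\MA(f_1,\ldots,f_n)=0$.
In each case, we produce a counterexample in dimension $n-1$.

\smallskip

(i) The Rado condition gives $\dim V(f_1)\ge1$.
Since $n\le3$, either $\dim V(f_1)=1$ or $\dim V(f_1)\ge n-1$.
So Proposition~\ref{prop_step} applies and gives the smaller counterexample.

\smallskip

(ii) By part (i), we may assume $n\ge4$, and so $\dim V(f_1)\ge n-1$.
Let $H$ be the hyperplane from Proposition~\ref{prop_step}(a), and fix $2\le i\le n-3$.
If $V(f_1)\not\subseteq V(f_i)$, then $\dim V(f_i|_H)=\dim V(f_i)\ge n-i$.
Otherwise,
$$
\dim V(f_i|_H)\;\ge\;\dim V(f_i)-1\;\ge\;n-2\;\ge\;n-i .
$$
As $n-i=(n-1)-(i-1)$, the functions $f_2|_H,\ldots,f_n|_H$ satisfy hypothesis (ii) in dimension $n-1$.

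\smallskip

(iii) Again we may assume $n\ge4$.
After reordering, $f_1$ is not one of the exceptions, so Proposition~\ref{prop_step} gives a hyperplane $H$.
Zonal functions remain zonal on $H$.
If $\dim V(f_i)\ge n-1$, then $\dim V(f_i|_H)\ge n-2$.
If $i\ge2$ and $\dim V(f_i)=1$, then $\dim V(f_i|_H)=1$, because the restricted functions satisfy the Rado condition.
Thus no new exception appears, and hypothesis (iii) holds in dimension $n-1$.
\end{proof}

For a product of at most three factors, the ambient dimension is irrelevant.

\begin{corollary}
Let $k\le3$, and let $f_1,\ldots,f_k$ be Lipschitz convex functions on $\CC^n$, where $n\ge k$.
Then $dd^cf_1\wedge\cdots\wedge dd^cf_k\ne0$ if and only if they satisfy the Rado condition.
\end{corollary}
\begin{proof}
Necessity is Proposition~\ref{prop_necessary}.
For sufficiency, add $n-k$ copies of the Euclidean norm, for which $V(|\cdot|)=(\CC^n)^*$.
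The enlarged list still satisfies the Rado condition, so its mixed measure is nonzero by Theorem~\ref{thm_main}(iii).
\end{proof}

\section{Pseudovolume polynomials and their Newton polytopes}\label{sect_newton}

In this section, we treat products with repeated factors.
We begin with the powers of a single function, where no Lipschitz hypothesis is needed.

\begin{theorem}\label{thm_cylinder}
Let $f:E\to\RR$ be convex and let $1\le k\le n$.
The following conditions are equivalent:
\begin{enumerate}
\item[\rm (i)] $(dd^cf)^k=0$.
\item[\rm (ii)] $\dim V(f)<k$.
\item[\rm (iii)] Up to a real affine function, $f$ factors through a linear map $E\to\CC^{k-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (ii) and (iii) follows from Lemma~\ref{lem_span}, and (ii) implies (i) by Proposition~\ref{prop_necessary}.

Assume now that $\dim V(f)\ge k$.
Choose a basis $\ell_1,\ldots,\ell_n$ of $E^*$ with $\ell_1,\ldots,\ell_k\in V(f)$, and let $F$ be the common kernel of $\ell_{k+1},\ldots,\ell_n$.
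By Lemma~\ref{lem_span}(ii), we have $V(f|_F)=F^*$.
Starting from the constant current $1$ on $F$ and applying Proposition~\ref{prop_full} successively $k$ times, we obtain $(dd^c(f|_F))^k\ne0$.
Lemma~\ref{lem_fubini}, applied to $\pi=(\ell_{k+1},\ldots,\ell_n)$, then yields
$$
dd^c|\ell_{k+1}|^2\wedge\cdots\wedge dd^c|\ell_n|^2\wedge(dd^cf)^k\;\ne\;0 .
$$
Hence $(dd^cf)^k\ne0$.
\end{proof}

Let $V_1,\ldots,V_p$ be subspaces that span $E^*$, and put $r(I):=\dim\big(\sum_{i\in I}V_i\big)$.
The base polytope of this polymatroid is
$$
B(r)\;:=\;\Big\{x\in\RR_{\ge0}^p\;\Big|\;\sum_{i\in I}x_i\le r(I)\text{ for all }I\subseteq[p],\quad\sum_{i=1}^px_i=n\Big\}.
$$
By a theorem of Edmonds \cite{Edmonds}, every vertex $\bn$ of $B(r)$ is given, after a permutation of the indices, by the greedy formula
\begin{equation}\label{eq_greedy}
n_i\;=\;r([i])-r([i-1])\qquad\text{for }1\le i\le p .
\end{equation}

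\begin{lemma}\label{lem_vertex}
Let $f_1,\ldots,f_p$ be convex functions on $E$ such that the spaces $V_i:=V(f_i)$ span $E^*$, and let $\bn$ be given by \eqref{eq_greedy}.
Then
$$
(dd^cf_1)^{n_1}\wedge\cdots\wedge(dd^cf_p)^{n_p}\;\ne\;0 .
$$
\end{lemma}
\begin{proof}
We use induction on $p$.
If $p=0$, then $E=0$ and the product is the unit mass.
If $n_1=0$, then $V_1=0$ and we may discard $f_1$.

Otherwise, Lemma~\ref{lem_span}(iii) lets us assume that $f_1=u\circ\pi$, where $\pi:E\to\CC^{n_1}$ has kernel $V_1^\perp$ and $\dim V(u)=n_1$.
The measure $(dd^cu)^{n_1}$ is nonzero by Theorem~\ref{thm_cylinder}.
On every fiber $E_a$ of $\pi$, Lemma~\ref{lem_span}(ii) identifies $V(f_i|_{E_a})$ with $(V_i+V_1)/V_1$.
For $2\le i\le p$, these spaces span $E^*/V_1$, and their greedy vector is $(n_2,\ldots,n_p)$.
By induction, the product of the remaining factors is nonzero on every fiber.
The result follows from Lemma~\ref{lem_fubini}.
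\end{proof}

We can now determine the Newton polytope of the pseudovolume polynomial.

\begin{theorem}\label{thm_newton}
Let $\underline K=K_1,\ldots,K_p$ be convex bodies in $\CC^n$.
Then $\pvol_{\underline K}\ne0$ if and only if $r_{\underline K}([p])=n$, and in that case the Newton polytope of $\pvol_{\underline K}$ equals $B(r_{\underline K})$.
\end{theorem}
\begin{proof}
Suppose that $\PV^\bn(\underline K)>0$.
By Remark~\ref{rem_bodies} and Proposition~\ref{prop_necessary}, we have
$$
\sum_{i\in I}n_i\;\le\;r_{\underline K}(I)\qquad\text{for every }I\subseteq[p].
$$
Taking $I=[p]$ gives $r_{\underline K}([p])=n$, and the remaining inequalities say that $\bn\in B(r_{\underline K})$.

Conversely, assume that $r_{\underline K}([p])=n$.
Lemma~\ref{lem_vertex}, applied to the support functions in a suitable order, gives $\PV^\bn(\underline K)>0$ for every vertex $\bn$ of $B(r_{\underline K})$.
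So the support of $\pvol_{\underline K}$ lies in $B(r_{\underline K})$ and contains all its vertices, which proves the theorem.
\end{proof}

\begin{thebibliography}{Kaz14}

\bibitem[Ale03]{Alesker}
S.~Alesker, \emph{Hard Lefschetz theorem for valuations, complex integral geometry, and unitarily invariant valuations}, J. Differential Geom. \textbf{63} (2003), 63--95.

\bibitem[BF11]{BF}
A.~Bernig and J.~H.~G. Fu, \emph{Hermitian integral geometry}, Ann. of Math. (2) \textbf{173} (2011), 907--945.

\bibitem[BT76]{BT}
E.~Bedford and B.~A. Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem[Dem12]{Demailly}
J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

\bibitem[DS06]{DS}
T.-C. Dinh and N.~Sibony, \emph{Geometry of currents, intersection theory and dynamics of horizontal-like maps}, Ann. Inst. Fourier (Grenoble) \textbf{56} (2006), 423--457.

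\bibitem[Edm70]{Edmonds}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, pp.~69--87.

\bibitem[HN59]{HN}
P.~Hartman and L.~Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.

\bibitem[Kaz81]{K81}
B.~Ya. Kazarnovskii, \emph{On zeros of exponential sums}, Soviet Math. Dokl. \textbf{23} (1981), 347--351.

\bibitem[Kaz84]{K84}
B.~Ya. Kazarnovskii, \emph{Newton polyhedra and zeros of systems of exponential sums}, Funct. Anal. Appl. \textbf{18} (1984), 299--307.

\bibitem[Kaz14]{K14}
B.~Ya. Kazarnovskii, \emph{On the action of the complex Monge--Amp\`ere operator on piecewise linear functions}, Funct. Anal. Appl. \textbf{48} (2014), 15--23.

\bibitem[Rad42]{Rado}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford Ser. \textbf{13} (1942), 83--89.

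\bibitem[Sch14]{Schneider}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second expanded ed., Cambridge University Press, 2014.

\bibitem[Sil19]{Silipo}
J.~Silipo, \emph{The Kazarnovskii mixed pseudovolume revisited}, preprint, 2019.

\end{thebibliography}

\end{document}
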